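\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\I}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\lapD}{\Delta_{\mathrm D}}
\newcommand{\Wop}{W_\sigma^{\mathrm{op}}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\roman*), itemsep=2pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal Hardy weights for arbitrary powers]{Optimal Hardy weights for arbitrary positive powers of discrete Laplacians}
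\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 26D15; Secondary 39A12, 47B39, 31C20}
\keywords{discrete Hardy inequality, Rellich inequality, fractional Laplacian, optimality}

\begin{abstract}
\v{S}tampach and Waclawek proved that a quotient of two Riesz potentials is an optimal Hardy weight for the power $(-\lapD)^\sigma$ of the discrete Dirichlet Laplacian on the half-line when $1<\sigma<3/2$. We prove this for every subcritical power of the Laplacian on any graph whose heat kernel satisfies $p_t(o,o)\asymp t^{-D/2}$ at one vertex. This covers lattices, half-spaces and orthants of all dimensions, and gives an optimal Rellich weight on $\Z^d$ for $d\geq5$. On the half-line we also remove the restriction $\sigma<3/2$: under the least possible number of boundary conditions, we find an explicit optimal weight for every exponent. Finally, with no heat kernel bounds, we identify all optimal weights with a class of null recurrent Markov chains. The proofs rest on a ground state representation for the Green kernel.
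\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Let $-\lapD$ be the discrete Dirichlet Laplacian on $\N=\{1,2,\dots\}$. By a theorem of Gerhat, Krej\v{c}i\v{r}\'ik and \v{S}tampach~\cite{GKS}, the power $(-\lapD)^\sigma$ satisfies a non-trivial Hardy inequality exactly when $\sigma<3/2$. Das and de la Fuente-Fern\'andez~\cite{DF} showed that a quotient of two Riesz potentials is an optimal weight for $\sigma\leq1$, and \v{S}tampach and Waclawek~\cite[Theorem~1.2]{SW} proved the same for $1<\sigma<3/2$. In the latter range the operator has off-diagonal entries of both signs. The proof in~\cite{SW} overcomes this by a one-dimensional factorisation through the Neumann Laplacian. The same authors found optimal weights for integer powers with higher-order boundary conditions~\cite{SW24}, and for a different, Toeplitz, realisation of the fractional powers~\cite{SWT}.

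On other graphs, the optimality results known to us require $\sigma\leq1$. For $\sigma=1$, the theory of Devyver, Fraas and Pinchover~\cite{DFP} was carried over to graphs in~\cite{KPP}, and strictly positive optimal weights are constructed in~\cite{DKP}. The Riesz weights on $\Z$ were introduced in~\cite{CR} and their optimality was settled in~\cite{KN}. Hake, Keller and Pogorzelski treated $\Z^d$ in~\cite{HKP1}, and Ahlfors regular graphs with two-sided off-diagonal heat kernel bounds in~\cite{HKP2}. In~\cite{HKP3} they obtained optimal weights for fractional Laplacians on general graphs by the supersolution construction. Higher-order inequalities on graphs and lattices are studied in~\cite{KPPR,Gup}, but we know of no optimal weight even for $\Delta^2$ on $\Z^d$.

Here we remove the restriction on the exponent. Whatever the signs of the entries of a power $L^\sigma$ of a graph Laplacian, its Green kernel $G$ is positive. We therefore apply the ground state transform to $G$. This turns the criticality of a weight into the recurrence of a Markov chain. A Cauchy--Schwarz argument then shows that recurrence can be checked using only the heat kernel at one vertex.

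Several ingredients are known. The passage to $G$ is the Birman--Schwinger principle, and our ground state identity is the Schur test with its remainder, in the manner of~\cite{FS}. For operators generating positive semigroups, weights of the form $\mu/G\mu$ appear in~\cite{BDK,Sch,TU}, and~\cite{TU} relates criticality to recurrence. Those critical weights for graph Laplacians that admit an extremiser are characterised in~\cite[Theorem~1]{HKP2}. The existence of an invariant vector for a recurrent non-negative matrix is due to Vere-Jones~\cite{VJ}. The idea of using Riesz potentials with a slightly smaller index as a null-sequence comes from~\cite{HKP1}.

\subsection{Main results}

Let $Q$ be a non-negative quadratic form on a space $\cD$ of complex functions on a countably infinite set $X$. A \emph{Hardy weight} for $Q$ is a non-zero function $W\colon X\to[0,\infty)$ such that
\begin{equation}\label{eq:hardy}
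 Q[u]\geq\sum_{x\in X}W(x)|u(x)|^2,\qquad u\in\cD.
\end{equation}
If $Q$ is positive definite, both sides extend by continuity to the completion $\cH$ of $\cD$ in the norm $Q^{1/2}$.

\begin{definition}\label{def:opt}
A Hardy weight $W$ is \emph{optimal} if it satisfies the following conditions.
\begin{enumerate}
\item \emph{Criticality}: the only Hardy weight $\widetilde W\geq W$ is $W$ itself.
\item \emph{Non-attainability}: no non-zero $u\in\cH$ gives equality in~\eqref{eq:hardy}.
\item \emph{Optimality near infinity}: for each finite $F\subset X$ and $\eps>0$, some $u\in\cD$ vanishing on $F$ satisfies $Q[u]<(1+\eps)\sum W|u|^2$.
\end{enumerate}
\end{definition}

Condition (ii) is stronger than the non-attainability in $\ell^2$ required in~\cite[Definition~1.1]{SW}.

Throughout, $L\geq0$ is a self-adjoint operator in $\ell^2(X)$, possibly unbounded, such that
\[
 p_t(x,y):=\langle\delta_x,e^{-tL}\delta_y\rangle>0\qquad\text{for all }t>0\text{ and }x,y\in X.
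\]
The Laplacian of every connected weighted graph is of this kind. A vertex measure $m$ is removed by the unitary map $u\mapsto\sqrt m\,u$, which leaves Hardy weights unchanged. Hardy weights for $L^\sigma$ are those for the form $Q_\sigma[u]:=\|L^{\sigma/2}u\|^2$ on the domain of $L^{\sigma/2}$. Fix $o\in X$. The Riesz potentials and, when they are finite, the associated weights are
\begin{equation}\label{eq:riesz}
 \I_\alpha(x):=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}p_t(o,x)\dd t,
 \qquad W_{\alpha,\sigma}:=\frac{\I_{\alpha-\sigma}}{\I_\alpha}.
\end{equation}

\begin{theorem}\label{thm:riesz}
Suppose that $p_t(o,o)\asymp t^{-D/2}$ for $t\geq1$, where $D>0$. Then $L^\sigma$ has a Hardy weight if and only if $\sigma<D/2$. For $0<\sigma<\alpha<D/2$ and $\alpha_\sigma^*:=(D+2\sigma)/4$, we have:
\begin{enumerate}
\item $W_{\alpha,\sigma}$ is a Hardy weight for $L^\sigma$.
\item $W_{\alpha,\sigma}$ is critical if $\alpha\leq\alpha_\sigma^*$.
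\item $W_{\alpha,\sigma}$ is non-attainable if and only if $\alpha\geq\alpha_\sigma^*$. It has no extremiser in $\ell^2(X)$ if $\alpha\geq D/4$.
\item $W_{\alpha_\sigma^*,\sigma}$ is optimal.
\item Let $L$ be the Dirichlet Laplacian on $X=\N^l\times\Z^{d-l}$, where $0\leq l\leq d$, and let $o=(1,\dots,1,0,\dots,0)$ have $l$ entries equal to $1$. Then the hypothesis holds with $D=d+2l$, the weight $W_{\alpha,\sigma}$ is not critical for $\alpha>\alpha_\sigma^*$, and
\[
 W_{\alpha_\sigma^*,\sigma}(x)\sim4^\sigma\frac{\Gamma^2(\frac{D+2\sigma}4)}{\Gamma^2(\frac{D-2\sigma}4)}\frac1{|x|^{2\sigma}}\qquad\text{as }|x|\to\infty.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The case $d=l=1$, $\sigma>1$ contains~\cite[Theorem~1.2]{SW}. For $l=0$, we obtain the criticality results of~\cite{HKP1} for all $\sigma<d/2$, with the sharp constant of the continuous inequality~\cite{Her,Yaf} at infinity. In particular, for $d\geq5$, the quotient
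\[
 \frac{\I_{d/4-1}(x)}{\I_{d/4+1}(x)}\sim\frac{d^2(d-4)^2}{16\,|x|^4}
\]
is an optimal Rellich weight on $\Z^d$. Even for $\sigma\leq1$, claims (i)--(iv) give the criticality statements of~\cite[Theorem~3]{HKP2} without a metric, volume growth or off-diagonal bounds.
\end{remark}

Our second result concerns $L=-\lapD$ on $\N$ beyond the subcritical range. For $j\geq0$, put
\[
 \ell^2_j:=\{u\in\ell^2(\N)\mid u(1)=\dots=u(j)=0\},
\]
regarded as a space of functions on $\{j+1,j+2,\dots\}$. We write
\[
 f_a(n):=\frac{n\,\Gamma(n+a-1)}{\Gamma(n-a+2)},\qquad
 \gamma_\sigma:=4^\sigma\frac{\Gamma^2(\frac{3+2\sigma}4)}{\Gamma^2(\frac{3-2\sigma}4)}.
\]

\begin{theorem}\label{thm:half}
Let $\sigma\geq3/2$, and let $k\in\N$ be determined by $2k-\frac12\leq\sigma<2k+\frac32$.
\begin{enumerate}
\item The form of $(-\lapD)^\sigma$ has a Hardy weight on $\ell^2_j$ if and only if $j\geq k$.
\item Let $\sigma\neq2k-\frac12$, and let $P_\sigma$ be the odd polynomial of degree at most $2k-1$ that agrees with $f_{(3+2\sigma)/4}$ at $1,\dots,k$. Then
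\begin{equation}\label{eq:wop}
 \Wop(n):=\gamma_\sigma\frac{f_{(3-2\sigma)/4}(n)}{f_{(3+2\sigma)/4}(n)-P_\sigma(n)},\qquad n>k,
\end{equation}
is an optimal Hardy weight on $\ell^2_k$. It satisfies $\Wop(n)>\gamma_\sigma n^{-2\sigma}$ and $\Wop(n)\sim\gamma_\sigma n^{-2\sigma}$ as $n\to\infty$. In particular,
\begin{equation}\label{eq:power}
 \langle u,(-\lapD)^\sigma u\rangle\geq\gamma_\sigma\sum_{n>k}\frac{|u(n)|^2}{n^{2\sigma}},\qquad u\in\ell^2_k,
\end{equation}
and the constant $\gamma_\sigma>0$ is sharp.
\item Let $\sigma=2k-\frac12$. Then the strictly positive weight $\Wop$ given by~\eqref{eq:wlog} below is optimal on $\ell^2_k$, and
\[
 \Wop(n)\sim\frac\pi8\,\frac{\Gamma^2(\sigma+1/2)}{n^{2\sigma}\log^2n}\qquad\text{as }n\to\infty.
\]
\end{enumerate}
\end{theorem}

For $\sigma<3/2$, formula~\eqref{eq:wop} with $k=0$ and $P_\sigma=0$ is the weight of~\cite{DF,SW}. Thus every exponent $\sigma>0$ is now covered.

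The third result needs no heat kernel bound. Given a symmetric kernel $G>0$ on $X$ and functions $\mu,\nu\geq0$, write
\[
 G\mu(x):=\sum_{y}G(x,y)\mu(y),\qquad E(\mu,\nu):=\sum_{x,y}G(x,y)\mu(x)\nu(y).
\]
A \emph{charge} is a non-zero function $\mu\colon X\to[0,\infty)$ such that $G\mu$ is finite on the support $Y$ of $\mu$. For $x,y\in Y$, put
\[
 W_\mu(x):=\frac{\mu(x)}{G\mu(x)},\qquad \Pi_\mu(x,y):=\frac{G(x,y)\mu(y)}{G\mu(x)},
\]
and let $W_\mu=0$ outside $Y$. Then $\Pi_\mu$ is the transition matrix of an irreducible Markov chain on $Y$. Its reversible measure $\mu\,G\mu$ has total mass $E(\mu,\mu)$.

\begin{theorem}\label{thm:general}
Let $\sigma>0$ be such that $L^\sigma$ has a Hardy weight, and let $G$ be the kernel of $L^{-\sigma}$.
\begin{enumerate}
\item The critical Hardy weights for $L^\sigma$ are exactly the $W_\mu$ with $\Pi_\mu$ recurrent. The optimal ones are exactly the $W_\mu$ with $\Pi_\mu$ null recurrent.
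\item If $L$ is bounded, or if the bottom of its spectrum is not an eigenvalue, then $L^\sigma$ has a strictly positive optimal Hardy weight.
\item The assumption in {\normalfont(ii)} cannot be omitted: there is a graph Laplacian whose square has Hardy weights but no optimal one.
\end{enumerate}
\end{theorem}

\begin{remark}
Claim (i) also holds for the forms in Theorem~\ref{thm:half}, so it describes all optimal weights on the half-line for every $\sigma>0$. We prove non-criticality for $\alpha>\alpha_\sigma^*$ only in the setting of Theorem~\ref{thm:riesz}(v), and we treat exponents $\sigma\geq D/2$ only on the half-line.
\end{remark}

\subsection{Organisation}

Section~\ref{sec:pre} develops criticality theory for forms with a positive Green kernel. The three theorems are proved in Sections~\ref{sec:riesz}, \ref{sec:half} and~\ref{sec:general}. The pointwise lower bound in Theorem~\ref{thm:half}(ii) is deferred to Appendix~\ref{app}.

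\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

Inner products are linear in the second argument, and $\delta_x$ is the indicator of $\{x\}$. We write $f\asymp g$ if $f/g$ lies between two positive constants, and $f\sim g$ if $f/g\to1$. The Pochhammer symbol is $(a)_j=a(a+1)\cdots(a+j-1)$, and $\lambda=\lambda(\theta):=4\sin^2(\theta/2)$.

\subsection{Positive Green kernels}

We say that a positive definite form $Q$ \emph{has a positive Green kernel} if each evaluation is bounded, so that $u(x)=\langle e_x,u\rangle_\cH$ for some $e_x\in\cH$, and if
\[
 G(x,y):=\langle e_x,e_y\rangle_\cH>0\qquad\text{for all }x,y\in X.
\]
We write $u(x):=\langle e_x,u\rangle_\cH$ for every $u\in\cH$.

For the operator $L$ and $a>0$, put
\[
 G_a(x,y):=\frac1{\Gamma(a)}\int_0^\infty t^{a-1}p_t(x,y)\dd t\in(0,\infty],
\]
so that $\I_a=G_a(o,\cdot)$. The semigroup law, Tonelli's theorem and the beta integral give
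\begin{equation}\label{eq:semigroup}
 \sum_zG_a(x,z)G_b(z,y)=G_{a+b}(x,y).
\end{equation}
We also have $p_t\leq1$ and
\begin{equation}\label{eq:harnack}
 p_{t+2}(z,z)\geq p_1(z,x)\,p_t(x,y)\,p_1(y,z).
\end{equation}
Hence $G_a$ is finite everywhere as soon as one of its diagonal entries is finite.

\begin{lemma}\label{lem:green}
The operator $L^\sigma$ has a Hardy weight if and only if $G_\sigma(o,o)<\infty$. In that case $Q_\sigma$ has the positive Green kernel $G_\sigma$.
\end{lemma}

\begin{proof}
Let $\rho_x$ be the spectral measure of $L$ at $\delta_x$, so that $G_\sigma(x,x)=\int z^{-\sigma}\dd\rho_x(z)$. If this is finite for all $x$, then $\ker L=0$, and $u\mapsto L^{\sigma/2}u$ identifies $\cH$ with $\ell^2(X)$. Under this identification $e_x=L^{-\sigma/2}\delta_x$, and these vectors have Gram matrix $G_\sigma$. The function $\delta_o/G_\sigma(o,o)$ is then a Hardy weight.

Conversely, suppose that $|u(x)|^2\leq CQ_\sigma[u]$ for some $x$ and all $u$. For $u=(L+\eps)^{-\sigma}\delta_x$, the spectral theorem gives $Q_\sigma[u]\leq u(x)$, so $u(x)\leq C$. Letting $\eps\to0$ yields $G_\sigma(x,x)\leq C$.
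\end{proof}

\subsection{A dual ground state representation}

In the rest of this section, $Q$ is any form with a positive Green kernel $G$. Given $W\geq0$ with support $Y$, define
\[
 B(x,y):=\sqrt{W(x)}\,G(x,y)\sqrt{W(y)},\qquad J\psi:=\sum_{y\in Y}\sqrt{W(y)}\,\psi(y)\,e_y
\]
for $x,y\in Y$ and finitely supported $\psi$. Then $\|J\psi\|_\cH^2=\langle\psi,B\psi\rangle$ and $\langle J\psi,u\rangle_\cH=\sum\overline\psi\sqrt W u$. Hence $W\neq0$ is a Hardy weight if and only if $J$ extends to a contraction $\ell^2(Y)\to\cH$, that is, if and only if $B\leq1$. In that case $J^*u=\sqrt Wu$ and $B=J^*J$. With $A:=JJ^*$, we have
\begin{equation}\label{eq:BS}
 Q[u]-\sum W|u|^2=\langle u,(1-A)u\rangle_\cH,\qquad
 (J\psi)(x)=\sum_{y\in Y}G(x,y)\sqrt{W(y)}\,\psi(y)
\end{equation}
for all $u\in\cH$, $\psi\in\ell^2(Y)$ and $x\in X$.

\begin{lemma}\label{lem:gsr}
Let $\mu$ be a charge with support $Y$, let $W=W_\mu$, and put $\omega:=\mu\,G\mu$ on $Y$. If $\psi=\sqrt\omega\,\phi\in\ell^2(Y)$, then
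\begin{equation}\label{eq:gsr}
\begin{split}
 \langle\psi,(1-B)\psi\rangle
 &=\sum_{x\in Y}\omega(x)|\phi(x)|^2-\sum_{x,y\in Y}G(x,y)\mu(x)\mu(y)\overline{\phi(x)}\phi(y)\\
 &=\frac12\sum_{x,y\in Y}G(x,y)\mu(x)\mu(y)|\phi(x)-\phi(y)|^2.
\end{split}
\end{equation}
In particular, $W_\mu$ is a Hardy weight.
\end{lemma}

\begin{proof}
The first equality holds because $\sqrt W\psi=\mu\phi$. For the second, expand the square and use $\sum_yG(x,y)\mu(x)\mu(y)=\omega(x)$. All sums converge absolutely, since $2|\phi(x)\phi(y)|\leq|\phi(x)|^2+|\phi(y)|^2$.
\end{proof}

\subsection{Criticality and recurrence}

\begin{lemma}\label{lem:crit}
Let $W$ be a Hardy weight with support $Y$, and let $y\in Y$. The following are equivalent.
\begin{enumerate}[label=\normalfont(\alph*)]
\item $W$ is critical.
\item $\sum_{n\geq0}B^n(y,y)=\infty$.
\item There are $0\leq\psi_n\in\ell^2(Y)$ with $\liminf\psi_n(y)>0$ and $\langle\psi_n,(1-B)\psi_n\rangle\to0$.
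\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b): Suppose that the series has a finite sum $M$, and put $v:=J\delta_y$. For $0<r<1$,
\[
 \langle v,(1-rA)^{-1}v\rangle_\cH=\sum_{n\geq0}r^nB^{n+1}(y,y)\leq M.
\]
By Cauchy--Schwarz, $W(y)|u(y)|^2=|\langle v,u\rangle_\cH|^2\leq M\langle u,(1-rA)u\rangle_\cH$. Letting $r\to1$ shows that $W+M^{-1}W(y)\delta_y$ is a Hardy weight.

(b)$\Rightarrow$(c): Put $M_r:=\sum_nr^nB^n(y,y)$ and
\begin{equation}\label{eq:psir}
 \psi_r:=M_r^{-1}(1-rB)^{-1}\delta_y\geq0.
\end{equation}
Then $\psi_r(y)=1$ and $\langle\psi_r,(1-B)\psi_r\rangle\leq\langle\psi_r,(1-rB)\psi_r\rangle=1/M_r\to0$ as $r\to1$.

(c)$\Rightarrow$(a): Let $\widetilde W\geq W$ be a Hardy weight and put $u_n:=J\psi_n$. For each $x\in X$,
\[
 (\widetilde W-W)(x)|u_n(x)|^2\leq\langle u_n,(1-A)u_n\rangle_\cH=\langle\psi_n,(B-B^2)\psi_n\rangle\leq\langle\psi_n,(1-B)\psi_n\rangle\to0.
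\]
By~\eqref{eq:BS}, $u_n(x)\geq G(x,y)\sqrt{W(y)}\,\psi_n(y)$. Hence $\widetilde W(x)=W(x)$.
\end{proof}

\begin{proposition}\label{prop:class}
Let $Q$ have a positive Green kernel $G$.
\begin{enumerate}
\item The critical Hardy weights are exactly the $W_\mu$ with $\Pi_\mu$ recurrent.
\item A weight $W_\mu$ is attained in $\cH$ if and only if $E(\mu,\mu)<\infty$. It is then critical, and its extremisers are the multiples of one element of $\cH$, whose values are $G\mu$.
\item A critical and non-attainable Hardy weight is optimal near infinity.
\end{enumerate}
Consequently, the optimal weights are exactly the critical $W_\mu$ with $E(\mu,\mu)=\infty$.
\end{proposition}

\begin{proof}
Claim (i): For $W=W_\mu$ we have $\Pi_\mu=\omega^{-1/2}B\omega^{1/2}$, so $\Pi_\mu^n(y,y)=B^n(y,y)$. By Lemma~\ref{lem:crit}, $W_\mu$ is critical if and only if $\Pi_\mu$ is recurrent.

Now let $W$ be any critical weight. The functions~\eqref{eq:psir} satisfy $rB\psi_r\leq\psi_r$, and evaluation at $y$ gives $rB(y,x)\psi_r(x)\leq1$. Along a sequence $r\to1$ they therefore converge pointwise to some $\xi\geq0$ with $\xi(y)=1$. Fatou's lemma gives $B\xi\leq\xi$, whence $\xi>0$ on $Y$. Put $\eta:=\xi-B\xi\geq0$. Telescoping gives $\sum_nB^n\eta\leq\xi$, and so
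\[
 1\geq\sum_{n\geq0}(B^{n+1}\eta)(y)\geq(B\eta)(y)\sum_{n\geq0}B^n(y,y).
\]
The last series diverges, so $\eta=0$. Thus $\mu:=\sqrt W\xi$, extended by zero, is a charge with $W=W_\mu$.

Claim (ii): By~\eqref{eq:BS}, equality holds for $u$ if and only if $Au=u$. This means that $u=J\psi$ for some $\psi\in\ell^2(Y)$ with $B\psi=\psi$. By~\eqref{eq:gsr}, these $\psi$ are the square-summable multiples of $\sqrt\omega$, and $\|\sqrt\omega\|^2=E(\mu,\mu)$. If this is finite, then $J\sqrt\omega$ has the values $G\mu$, and Lemma~\ref{lem:crit}(c) holds with $\psi_n=\sqrt\omega$.

Claim (iii): Criticality forces $\|A\|=1$, and non-attainability says that $1$ is not an eigenvalue of $A$. Hence the spectral subspace of $A$ for $((1+\eps)^{-1},1]$ has infinite dimension. It therefore contains some $u\neq0$ vanishing on a given finite set $F$, and $Q[u]<(1+\eps)\sum W|u|^2$. The intersection of a dense subspace with a closed subspace of finite codimension is dense in the latter. So $u$ can be approximated by elements of $\cD$ vanishing on $F$.
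\end{proof}

\subsection{Superpositions of charges}

All our proofs of optimality use the following criterion. It involves only the mutual energies of the functions being superposed.

\begin{lemma}\label{lem:super}
Let $(\nu_t)$ be a measurable family of non-negative functions on $X$, indexed by a $\sigma$-finite measure space with measure $m$. For measurable $\varphi\geq0$, put $\mu[\varphi]:=\int\varphi(t)\nu_t\dd m(t)$, and assume that $\mu:=\mu[1]$ is a charge. If $E(\mu[\varphi^2],\mu)<\infty$, define
\begin{equation}\label{eq:R}
\begin{split}
 R[\varphi]&:=E(\mu[\varphi^2],\mu)-E(\mu[\varphi],\mu[\varphi])\\
 &\phantom{:}=\frac12\iint E(\nu_s,\nu_t)|\varphi(s)-\varphi(t)|^2\dd m(s)\dd m(t).
\end{split}
\end{equation}
If there are such functions $\varphi_n$ with $\varphi_n\to1$ pointwise and $R[\varphi_n]\to0$, then $W_\mu$ is critical.
\end{lemma}

\begin{proof}
The two expressions in~\eqref{eq:R} agree by Tonelli's theorem and symmetry. The function $\mu[\varphi_n]$ vanishes outside the support $Y$ of $\mu$. On $Y$, put $\phi_n:=\mu[\varphi_n]/\mu$ and $\psi_n:=\sqrt\omega\,\phi_n$. Cauchy--Schwarz in the variable $t$ gives $\mu[\varphi_n]^2\leq\mu\,\mu[\varphi_n^2]$ pointwise. Therefore
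\[
 \|\psi_n\|^2=\sum_Y\frac{\mu[\varphi_n]^2}{\mu}\,G\mu\leq E(\mu[\varphi_n^2],\mu)<\infty.
\]
The first line of~\eqref{eq:gsr} now yields $\langle\psi_n,(1-B)\psi_n\rangle\leq R[\varphi_n]\to0$. Fatou's lemma gives $\liminf\phi_n\geq1$, so Lemma~\ref{lem:crit}(c) holds.
\end{proof}

\section{Proof of the first main result: Theorem~\ref{thm:riesz}}\label{sec:riesz}

By the hypothesis, $\I_a$ is finite for $a<D/2$, while $\I_a(o)=\infty$ for $a\geq D/2$. Moreover,
\begin{equation}\label{eq:pole}
 \I_{D/2-\eps}(o)=\mathcal O(1/\eps)\qquad\text{as }\eps\to0_+.
\end{equation}
Lemma~\ref{lem:green} shows that Hardy weights exist exactly for $\sigma<D/2$, and that $G=G_\sigma$ in this range. By~\eqref{eq:semigroup},
\begin{equation}\label{eq:energy}
 G\I_a=\I_{a+\sigma},\qquad E(\I_a,\I_b)=\I_{a+b+\sigma}(o),\qquad a,b>0.
\end{equation}

\subsection{Hardy inequality and attainability}

By~\eqref{eq:energy}, $\mu:=\I_{\alpha-\sigma}$ is a charge and $W_{\alpha,\sigma}=W_\mu$. Lemma~\ref{lem:gsr} gives claim (i). The energy $E(\mu,\mu)=\I_{2\alpha-\sigma}(o)$ is finite if and only if $\alpha<\alpha_\sigma^*$. By Proposition~\ref{prop:class}(ii), the weight is attained exactly in this range. It is then critical, and its extremisers are multiples of $\I_\alpha$. Since $\sum_x\I_\alpha(x)^2=\I_{2\alpha}(o)=\infty$ for $\alpha\geq D/4$, claim (iii) follows.

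\subsection{Optimality at the critical parameter}

Let $\alpha=\alpha_\sigma^*$ and $\beta:=\alpha-\sigma>0$, so that $2\beta+\sigma=D/2$. We use Lemma~\ref{lem:super} on $(0,\infty)$ with
\[
 \nu_t:=p_t(o,\cdot),\qquad\mathrm dm:=t^{\beta-1}\dd t,\qquad\varphi_\eps(t):=t^{-\eps},\quad0<\eps<\beta/2.
\]
Then $\mu[\varphi_\eps^j]=\Gamma(\beta-j\eps)\I_{\beta-j\eps}$ for $j=0,1,2$. By~\eqref{eq:energy}, $E(\mu[\varphi_\eps^2],\mu[1])$ is finite and
\[
 R[\varphi_\eps]=\bigl(\Gamma(\beta)\Gamma(\beta-2\eps)-\Gamma^2(\beta-\eps)\bigr)\I_{D/2-2\eps}(o).
\]
The first factor is $\mathcal O(\eps^2)$ by Taylor's theorem, and the second is $\mathcal O(1/\eps)$ by~\eqref{eq:pole}. Hence $W_{\alpha_\sigma^*,\sigma}$ is critical. It is also non-attainable, and so it is optimal by Proposition~\ref{prop:class}(iii). This proves claims (ii) and (iv).

\subsection{Lattices, half-spaces and orthants}

The heat kernel of $\Z$ is
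\[
 q_t(n)=\frac1{2\pi}\int_{-\pi}^\pi e^{-t\lambda(\theta)}e^{in\theta}\dd\theta=e^{-2t}\sum_{j\geq0}\frac{t^{|n|+2j}}{j!\,(|n|+j)!}.
\]
By reflection, the Dirichlet heat kernel of $\N$ between $1$ and $n$ is $q_t(n-1)-q_t(n+1)$, which equals $nq_t(n)/t$ by an integration by parts. Writing $q_t(x):=\prod_{i=1}^dq_t(x_i)$, we obtain
\begin{equation}\label{eq:orthant}
 p_t(o,x)=x_1\cdots x_l\,t^{-l}q_t(x).
\end{equation}

We need three estimates. First, rescaling $\theta$ by $\sqrt t$ and using $\lambda(\theta)\geq4\theta^2/\pi^2$ on $[-\pi,\pi]$ gives, by dominated convergence,
\begin{equation}\label{eq:clt}
 \sup_x\bigl|t^{d/2}q_t(x)-(4\pi)^{-d/2}e^{-|x|^2/4t}\bigr|\to0\qquad\text{as }t\to\infty.
\end{equation}
With~\eqref{eq:orthant}, this verifies the hypothesis for $D=d+2l$. Secondly, for $t\geq1$ we have
\[
 |\partial_\theta^je^{-t\lambda}|\leq C_j(\sqrt t+t|\theta|)^je^{-4t\theta^2/\pi^2}.
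\]
Integration by parts gives $n^{2N}q_t(n)\leq C_Nt^{N-1/2}$ for every integer $N\geq0$, and hence
\begin{equation}\label{eq:dom}
 t^{d/2}q_t(x)\leq C_N'\min\{1,(t/|x|^2)^N\},\qquad t\geq1.
\end{equation}
Thirdly, the series gives $q_t(n)\leq t^{|n|}/|n|!$. Thus the contribution of $t\leq1$ to $\I_a(x)$ decays faster than any power of $|x|$.

Let $0<a<D/2$. In the integral over $t\geq1$, substitute $t=|x|^2s$ and apply dominated convergence, using~\eqref{eq:clt} and~\eqref{eq:dom} with $N>D/2$. As $|x|\to\infty$, this gives
\[
 \frac{\I_a(x)}{x_1\cdots x_l\,|x|^{2a-D}}\to\frac1{(4\pi)^{d/2}\Gamma(a)}\int_0^\infty s^{a-D/2-1}e^{-1/4s}\dd s
 =\frac{4^{D/2-a}\Gamma(D/2-a)}{(4\pi)^{d/2}\Gamma(a)}.
\]
Consequently,
\[
 |x|^{2\sigma}W_{\alpha,\sigma}(x)\to\Psi(\alpha):=4^\sigma\frac{\Gamma(\alpha)}{\Gamma(\alpha-\sigma)}\,\frac{\Gamma(D/2-\alpha+\sigma)}{\Gamma(D/2-\alpha)},
\]
and $\Psi(\alpha_\sigma^*)$ is the constant in claim (v).

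We conclude as in~\cite{KN,HKP1}. The function $\Psi$ is symmetric about $\alpha_\sigma^*$. It is strictly log-concave, because $(\log\Gamma)''$ is strictly decreasing. So if $\alpha>\alpha_\sigma^*$, there is $\eps>0$ with $(1+\eps)W_{\alpha,\sigma}\leq W_{\alpha_\sigma^*,\sigma}$ outside a finite set. Thus $W_{\alpha,\sigma}$ is not optimal near infinity. Being non-attainable, it cannot be critical, by Proposition~\ref{prop:class}(iii). \qed

\section{Proof of the second main result: Theorem~\ref{thm:half}}\label{sec:half}

Write $\sigma=2k+\tau$, so that $-1/2\leq\tau<3/2$. For arbitrary sequences on $\N$, put
\[
 \Delta u(n):=u(n-1)-2u(n)+u(n+1),\qquad Kv(n):=\sum_{j=1}^{n-1}(n-j)v(j),
\]
where $u(0):=0$. Then $\Delta Kv=v$, and $K\Delta u=u$ whenever $u(1)=0$. By iteration,
\begin{equation}\label{eq:inverse}
 K^k\Delta^ku=u\qquad\text{if }u(1)=\dots=u(k)=0.
\end{equation}
Since $K$ multiplies generating functions by $x/(1-x)^2$, we also have
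\begin{equation}\label{eq:Kk}
 K^kv(n)=\sum_{j=1}^{n-k}\binom{n-j+k-1}{2k-1}v(j).
\end{equation}

The unitary sine transform $Su:=\sqrt{2/\pi}\sum_nu(n)\sin(n\theta)$ takes $-\lapD$ to multiplication by $\lambda$ in $L^2(0,\pi)$. With $o=1$ and $0<a<3/2$, the potentials~\eqref{eq:riesz} are
\begin{equation}\label{eq:Ia}
 \I_a(n)=\frac2\pi\int_0^\pi\frac{\sin\theta\sin(n\theta)}{\lambda^a}\dd\theta=c(a)f_a(n),\qquad
 c(a):=\frac{4^{1-a}\Gamma(3/2-a)}{\sqrt\pi\,\Gamma(a)}.
\end{equation}
The integral is evaluated in~\cite[Eqs.~(3.1) and (3.2)]{DF}, in a normalisation that differs by a constant factor. We shall also use
\begin{equation}\label{eq:rec}
 \Delta f_a(n)=(2a-2)(2a-3)f_{a-1}(n)\qquad\text{for }a\in\R,\ n\in\N,\ n+a>2.
\end{equation}
Once the common factor $\Gamma(n+a-2)/\Gamma(n-a+3)$ is removed, this is the identity
\[
 (n+1)(n+w)(n+w+1)-2n(n^2-w^2)+(n-1)(n-w)(n-w-1)=(2w+2)(2w+1)n
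\]
with $w=a-2$.

\subsection{The Green kernel}

Let $s_n(\theta)$ be the value at $n$ of $K^k$ applied to the sequence $j\mapsto\sin(j\theta)$.

\begin{lemma}\label{lem:greenk}
The form of $(-\lapD)^\sigma$ on $\ell^2_k$ has the positive Green kernel
\[
 G(m,n)=\frac2\pi\int_0^\pi\lambda^{-\tau}s_m\,s_n\dd\theta,\qquad m,n>k.
\]
Moreover, $s_n>0$ on $(0,\pi)$ for all $n>k$.
\end{lemma}

\begin{proof}
Let $0<\theta<\pi$. One application of $K$ to $\sin(j\theta)$ gives $(n\sin\theta-\sin(n\theta))/\lambda$, which vanishes at $n=1$ and is positive for $n\geq2$. Applying $K^{k-1}$ shows that $s_n(\theta)>0$ for $n>k$.

The map $Uu:=(-1)^k\lambda^{\sigma/2}Su$ satisfies $\|Uu\|^2=Q_\sigma[u]$. We claim that $U\ell^2_k$ is dense in $L^2(0,\pi)$. If $F$ is orthogonal to it, then $\lambda^{\sigma/2}F$ is a linear combination of $\sin\theta,\dots,\sin(k\theta)$. It therefore equals $p(\lambda)\sin\theta$ for a polynomial $p$ of degree less than $k$. If $p\neq0$, then $|F|\geq C\theta^{-1-\tau}$ near $0$ for some $C>0$. As $\tau\geq-1/2$, this contradicts $F\in L^2$. Thus $U$ identifies $\cH$ with $L^2(0,\pi)$.

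For $u\in\ell^2_k$, formula~\eqref{eq:inverse} and $S\Delta^ku=(-\lambda)^kSu$ give
\[
 u(n)=\sqrt{\frac2\pi}\int_0^\pi s_n\,(-\lambda)^kSu\dd\theta=\langle e_n,Uu\rangle,\qquad e_n:=\sqrt{\frac2\pi}\,\lambda^{-\tau/2}s_n.
\]
Here $e_n\in L^2(0,\pi)$, because $s_n=\mathcal O(\theta)$ and $\tau<3/2$.
\end{proof}

In particular, Hardy weights exist on $\ell^2_j$ for $j\geq k$. Now let $j<k$, so that $\sigma\geq2j+3/2$, and suppose that there is a Hardy weight on $\ell^2_j$. By the Riesz representation theorem, there are $n>j$ and $F\in L^2(0,\pi)$ with $u(n)=\sqrt{2/\pi}\,\langle F,\lambda^{\sigma/2}Su\rangle$ for all $u\in\ell^2_j$. Then
\[
 \lambda^{\sigma/2}F=\sin(n\theta)-p(\lambda)\sin\theta,\qquad\deg p<j.
\]
The quotient $\sin(n\theta)/\sin\theta$ is a polynomial in $\lambda$ of degree $n-1\geq j$ with only positive roots, so its coefficient of $\lambda^j$ is non-zero. Hence $|F|\geq C\theta^{2j+1-\sigma}$ near $0$ for some $C>0$, which contradicts $F\in L^2$. This proves claim (i).

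\subsection{A family of charges}

For $z>0$, define $r=r(z)\in(0,1)$ by $z=(1-r)^2/r$, and put $\nu_z(n):=z^kr^n$ for $n>k$. Let $h(b):=\pi/\sin(\pi b)$.

\begin{lemma}\label{lem:charges}
Let $0<b<1$ and $0<b+\tau<3/2$, and put $\mu_b(n):=\Delta^k\I_b(n)$ for $n>k$. Then
\begin{equation}\label{eq:mub}
 \mu_b=c(b)(2-2b)_{2k}f_{b-k}=\frac1{h(b)}\int_0^\infty\nu_z\,z^{-b}\dd z>0.
\end{equation}
If $b'$ satisfies the same conditions as $b$, then
\begin{equation}\label{eq:Gmub}
 G\mu_b=K^k\I_{b+\tau},\qquad E(\mu_b,\mu_{b'})=\I_{b+b'+\tau}(1).
\end{equation}
\end{lemma}

\begin{proof}
The first formula in~\eqref{eq:mub} follows from~\eqref{eq:Ia} and $k$ applications of~\eqref{eq:rec}. Next, we have
\begin{equation}\label{eq:stieltjes}
 \lambda^{-b}=\frac1{h(b)}\int_0^\infty\frac{z^{-b}}{\lambda+z}\dd z,\qquad
 \frac{\sin\theta}{\lambda+z}=\sum_{j\geq1}r^j\sin(j\theta).
\end{equation}
Inserting these into~\eqref{eq:Ia} gives $\I_b(n)=h(b)^{-1}\int_0^\infty r^nz^{-b}\dd z$. As $\Delta^kr^n=z^kr^n$ for $n>k$, the second formula follows.

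The identity $z\sum_{n>j}(n-j)r^n=r^j$, used $k$ times in absolutely convergent sums, gives
\[
 \sum_{n>k}\nu_z(n)s_n(\theta)=\sum_{j\geq1}r^j\sin(j\theta).
\]
Since $s_n\geq0$, Tonelli's theorem and~\eqref{eq:stieltjes} yield $\sum_{n>k}\mu_b(n)s_n(\theta)=\lambda^{-b}\sin\theta$. By Lemma~\ref{lem:greenk} and Tonelli's theorem again,
\[
 G\mu_b(n)=\frac2\pi\int_0^\pi\frac{s_n(\theta)\sin\theta}{\lambda^{b+\tau}}\dd\theta,\qquad
 E(\mu_b,\mu_{b'})=\frac2\pi\int_0^\pi\frac{\sin^2\theta}{\lambda^{b+b'+\tau}}\dd\theta.
\]
This is~\eqref{eq:Gmub}.
\end{proof}

From the integral in~\eqref{eq:Ia}, we also have
\begin{equation}\label{eq:pole1}
 \I_{3/2}(1)=\infty,\qquad\I_{3/2-\eps}(1)\asymp1/\eps\quad\text{for }0<\eps\leq1/2.
\end{equation}

\subsection{Case \texorpdfstring{$\sigma\neq2k-1/2$}{of a non-exceptional exponent}}

Put
\[
 b:=\frac{3-2\tau}4\in(0,1),\qquad a:=b+\tau=\frac32-b\in\Bigl(\frac12,\frac32\Bigr).
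\]
We apply Lemma~\ref{lem:super} to the family $\nu_z$, with $\mathrm dm=z^{-b}\dd z$ and $\varphi_\eps(z)=z^\eps$. For small $\eps>0$, Lemma~\ref{lem:charges} and~\eqref{eq:pole1} give
\[
 R[\varphi_\eps]=\bigl(h(b)h(b-2\eps)-h^2(b-\eps)\bigr)\I_{3/2-2\eps}(1)=\mathcal O(\eps).
\]
Hence $W_{\mu_b}$ is critical. Since $E(\mu_b,\mu_b)=\I_{3/2}(1)=\infty$, it is optimal by Proposition~\ref{prop:class}.

It remains to compute this weight. Note that $a+k=(3+2\sigma)/4$ and $b-k=(3-2\sigma)/4$. By~\eqref{eq:rec}, $\Delta^kf_{a+k}=(2a-1)_{2k}f_a$ on $\N$. Also $\Delta^kP_\sigma=0$, since $\Delta$ maps odd polynomials to odd polynomials and lowers the degree by two. So~\eqref{eq:inverse} gives
\begin{equation}\label{eq:P}
 f_{a+k}-P_\sigma=(2a-1)_{2k}K^kf_a.
\end{equation}
As $2-2b=2a-1$, we obtain
\[
 W_{\mu_b}=\frac{c(b)}{c(a)}\bigl((2a-1)_{2k}\bigr)^2\frac{f_{b-k}}{f_{a+k}-P_\sigma}.
\]
We have $c(b)/c(a)=4^\tau\Gamma^2(a)/\Gamma^2(b)$ and $(2a-1)_{2k}=4^k(a)_k(1-b)_k$. The constant therefore equals $4^\sigma\Gamma^2(a+k)/\Gamma^2(b-k)=\gamma_\sigma$, and $W_{\mu_b}$ is the weight~\eqref{eq:wop}.

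Stirling's formula gives $f_{b-k}(n)\sim n^{-\sigma-1/2}$ and $f_{a+k}(n)\sim n^{\sigma-1/2}$. Since $\deg P_\sigma\leq2k-1<\sigma-1/2$, we get $\Wop(n)\sim\gamma_\sigma n^{-2\sigma}$. The lower bound, and with it~\eqref{eq:power}, is Proposition~\ref{prop:lower}. The constant is sharp by these asymptotics and optimality near infinity. This proves claim (ii).

\subsection{Case \texorpdfstring{$\sigma=2k-1/2$}{of an exceptional exponent}}

Now $\tau=-1/2$, and the preceding choice would be $b=1$, for which $\mu_b$ vanishes. We use the average $\mu:=\int_0^{1/4}\mu_{1-s}\,s^{-1/2}\dd s$ instead. By Lemma~\ref{lem:charges}, its weight $W_\mu$ is
\begin{equation}\label{eq:wlog}
 \Wop(n):=\frac{\int_0^{1/4}\Delta^k\I_{1-s}(n)\,s^{-1/2}\dd s}{\int_0^{1/4}K^k\I_{1/2-s}(n)\,s^{-1/2}\dd s},\qquad n>k.
\end{equation}
Both integrals are positive and finite. By~\eqref{eq:Gmub} and~\eqref{eq:pole1}, $E(\mu_{1-s},\mu_{1-t})\asymp1/(s+t)$. Hence
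\[
 E(\mu,\mu)\geq C\int_0^{1/4}\!\!\int_0^{1/4}\frac{\mathrm ds\dd t}{\sqrt{st}\,(s+t)}=\infty.
\]
Apply Lemma~\ref{lem:super} to the family $\mu_{1-s}$, with $\varphi_\eps(s)=s^\eps$. The substitution $t=ys$ gives $E(\mu[\varphi_\eps^2],\mu)\leq C\int_0^1s^{2\eps-1}\dd s<\infty$ and
\[
 R[\varphi_\eps]\leq C\int_0^1s^{2\eps-1}\dd s\int_0^1\frac{(1-y^\eps)^2}{\sqrt y}\dd y=\mathcal O(\eps),
\]
because $1-y^\eps\leq\eps|\log y|$. So $\Wop$ is critical, and it is optimal by Proposition~\ref{prop:class}.

For the asymptotics, put $T:=2\log n$. We use $f_a(n)=n^{2a-2}(1+\mathcal O(1/n))$ as $n\to\infty$, which holds locally uniformly in $a$. By~\eqref{eq:mub}, the substitution $s=y/T$ and $c(1)=1$,
\[
 \mu(n)\sim n^{-2k}\int_0^{1/4}c(1-s)(2s)_{2k}\,e^{-Ts}s^{-1/2}\dd s\sim\sqrt\pi\,(2k-1)!\,n^{-2k}T^{-3/2}.
\]
The binomial coefficient in~\eqref{eq:Kk} equals $n^{2k-1}(1+\mathcal O(j/n))/(2k-1)!$. Hence, uniformly for $0<s\leq1/4$,
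\[
 K^kf_{1/2-s}(n)=\frac{n^{2k-1}}{(2k-1)!}\Bigl(\frac{1-e^{-Ts}}{2s}+\mathcal O(1)\Bigr).
\]
Since $c(1/2)=2/\pi$ and $\int_0^\infty(1-e^{-y})y^{-3/2}\dd y=2\sqrt\pi$, the same substitution gives
\[
 G\mu(n)\sim\frac2\pi\,\frac{n^{2k-1}}{(2k-1)!}\sqrt{\pi T}.
\]
Dividing, and using $2\sigma=4k-1$ and $(2k-1)!=\Gamma(\sigma+1/2)$, we obtain claim (iii). \qed

\section{Proof of the third main result: Theorem~\ref{thm:general}}\label{sec:general}

Claim (i) follows from Lemma~\ref{lem:green} and Proposition~\ref{prop:class}, since a recurrent chain is null recurrent exactly when its invariant measure is infinite.

\subsection{Existence of optimal weights}

\emph{Step 1: A reduction.} It suffices to find functions $\nu_j\geq0$, $j\geq0$, such that
\begin{equation}\label{eq:almost}
 \nu_0>0,\qquad E(\nu_j,\nu_j)=1,\qquad E(\nu_i,\nu_j)\leq2^{-|i-j|}.
\end{equation}
Indeed, let $\mu:=\sum_j\nu_j>0$. Then $E(\nu_0,\mu)\leq2$, so $G\mu$ and $\mu$ are finite everywhere. Moreover, $E(\mu,\mu)=\infty$. In Lemma~\ref{lem:super}, take the counting measure and $\varphi_\eps(j)=e^{-\eps j}$. Then $E(\mu[\varphi_\eps^2],\mu)\leq3\sum_je^{-2\eps j}<\infty$ and
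\[
 R[\varphi_\eps]\leq\sum_{i<j}2^{i-j}e^{-2\eps i}\eps^2(j-i)^2=\mathcal O(\eps).
\]
Thus $W_\mu$ is strictly positive and optimal.

For the construction, let $\mathrm d\rho(z):=z^{-\sigma}\dd\rho_o(z)$, with $\rho_o$ as in the proof of Lemma~\ref{lem:green}. This is a finite measure. With $H(t):=\int e^{-tz}\dd\rho(z)$, the semigroup law gives
\[
 E(p_s(o,\cdot),p_t(o,\cdot))=H(s+t).
\]

\emph{Step 2: The bottom $z_0$ of the spectrum is not an eigenvalue.} By~\eqref{eq:harnack}, the exponential decay rate of $p_t(x,x)$ does not depend on $x$. Hence $z_0=\min\operatorname{supp}\rho$. For $\eta>0$, Cauchy--Schwarz gives
\[
 H(t)\leq\rho([z_0,z_0+\eta])^{1/2}H(2t)^{1/2}+H(0)e^{-t(z_0+\eta)}.
\]
The last term is $o(H(2t)^{1/2})$, and $\rho(\{z_0\})=0$. So $H(t)=o(H(2t)^{1/2})$ as $t\to\infty$. Consequently,
\[
 \kappa(s,t):=\frac{H(s+t)}{\sqrt{H(2s)H(2t)}}
\]
tends to $0$ as $t\to\infty$ for fixed $s$, while $\kappa(s,s)=1$. Put $t_0:=1$, and let $t_{j+1}$ be the least $t>t_j$ with $\kappa(t_j,t)=1/2$. Since $H$ is log-convex, $H(r+t)H(2s)\leq H(r+s)H(s+t)$ for $r<s<t$. This means that $\kappa(r,t)\leq\kappa(r,s)\kappa(s,t)$. Therefore $\nu_j:=p_{t_j}(o,\cdot)/\sqrt{H(2t_j)}$ satisfies~\eqref{eq:almost}.

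\emph{Step 3: $L$ is bounded.} In this case the finitely supported functions are dense in $\cH$. As $|u(x)|\leq\sqrt{G(x,x)}\,\|u\|_\cH$, the function $u(x)/\sqrt{G(x,x)}$ vanishes at infinity for every $u\in\cH$. By Proposition~\ref{prop:class}(ii), this applies to $G\nu$ for every charge $\nu$ of finite energy. Start with $\nu_0:=p_1(o,\cdot)/\sqrt{H(2)}$. We can then choose $x_1,x_2,\dots$ successively so that $\nu_j:=\delta_{x_j}/\sqrt{G(x_j,x_j)}$ satisfies $E(\nu_i,\nu_j)\leq2^{-j}$ for all $i<j$. This gives~\eqref{eq:almost} and completes the proof of claim (ii).

\subsection{A square without optimal weights}

Give the edge $\{n,n+1\}$ of $\N$ the weight $2^n$, and give the vertex $n$ the mass $2^{-n}$. Consider the Laplacian obtained by closing the energy form on finitely supported functions. Its Green function at $(m,n)$ is the resistance from $\max(m,n)$ to infinity, namely $2^{1-\max(m,n)}$. After passing to the counting measure, $G_1(m,n)=2^{1-\max(m,n)-(m+n)/2}$. By~\eqref{eq:semigroup},
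\[
 G_2(m,n)=2^{2-(m+n)/2}\sum_{j\geq1}2^{-j-\max(m,j)-\max(n,j)}.
\]
With $g(n):=2^{-3n/2}$, this lies between $2g(m)g(n)$ and $4g(m)g(n)$. So $L^2$ has Hardy weights. Every charge satisfies $\sum g\mu<\infty$, and hence $E(\mu,\mu)<\infty$. By Proposition~\ref{prop:class}, no Hardy weight is optimal. \qed

\appendix
\section{A lower bound for the half-line weights}\label{app}

\begin{proposition}\label{prop:lower}
If $k\in\N$ and $2k-\frac12<\sigma<2k+\frac32$, then $\Wop(n)>\gamma_\sigma n^{-2\sigma}$ for all $n>k$.
\end{proposition}

\begin{proof}
Let $a=(3+2\tau)/4\in(1/2,3/2)$ and $b=3/2-a$, as in Section~\ref{sec:half}. We first show that $P_\sigma(n)\geq0$ for $n\geq k$. Put $P^{(j)}:=f_{a+j}-(2a-1)_{2j}K^jf_a$. Then $P^{(0)}=0$, and $P^{(k)}=P_\sigma$ by~\eqref{eq:P}. For $j\geq1$, formula~\eqref{eq:rec} gives
\[
 \Delta P^{(j)}=(2a+2j-2)(2a+2j-3)P^{(j-1)},
\]
where the coefficient is positive. Since $P^{(j)}=f_{a+j}$ on $\{0,\dots,j\}$, we have
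\[
 P^{(j)}(j)=\frac{j\,\Gamma(2j+a-1)}{\Gamma(2-a)}>0,\qquad
 \frac{P^{(j)}(j-1)}{P^{(j)}(j)}=\frac{(j-1)(1-a)}{j(2j+a-2)}<1.
\]
If $P^{(j-1)}(n)\geq0$ for $n\geq j-1$, it follows by convexity that $P^{(j)}$ is increasing and positive for $n\geq j$. Induction proves the assertion.

The denominator in~\eqref{eq:wop} is positive by~\eqref{eq:P}, so $\Wop\geq\gamma_\sigma f_{b-k}/f_{a+k}$. To bound this quotient we repeat the computation of~\cite[Appendix~A]{SW}, which does not need $\sigma<3/2$. For real $x>(1+2\sigma)/4$, put
\[
 F(x):=\log\frac{x^{2\sigma}f_{b-k}(x)}{f_{a+k}(x)}.
\]
All Gamma functions here have positive arguments, and $F(x)\to0$ as $x\to\infty$. The formula
\[
 \frac{\Gamma'(v)}{\Gamma(v)}-\frac{\Gamma'(u)}{\Gamma(u)}=\int_0^\infty\frac{e^{-ut}-e^{-vt}}{1-e^{-t}}\dd t,\qquad u,v>0,
\]
gives
\[
 F'(x)=2\int_0^\infty e^{-xt}\Bigl(\sigma-\frac{\cosh(3t/4)\sinh(\sigma t/2)}{\sinh(t/2)}\Bigr)\dd t.
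\]
The integrand is negative, because $\sinh(\sigma t/2)>\sigma t/2$ and $\sinh(t/2)<(t/2)\cosh(3t/4)$. Hence $F>0$. Since $(1+2\sigma)/4<k+1$, this applies to every integer $n>k$.
\end{proof}

\end{document}
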